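# Stability of the Complex Monge-Ampère Equation and Limits of Kähler Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limits of the distance functions of cohomologous Kähler metrics whose volume forms are bounded in $L^p$, $p>1$, and converge to a smooth volume form. In dimension at least two, these limits are exactly the length pseudometrics below the distance of the limiting Kähler metric. All of them occur even when the volume forms converge uniformly, and a modulus of continuity restores stability if and only if it satisfies the Dini condition. In dimension at least three, all of them also occur with an arbitrarily small loss in scalar curvature. We also construct a solution of the Monge-Ampère equation with continuous positive density, smooth outside a circle, whose metric completion is not a manifold.

*2020 Mathematics Subject Classification.* Primary 32W20, 32Q15; Secondary 53C23.

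## 1. Introduction

Throughout, $(X,\omega)$ is a compact connected Kähler manifold, $n$ is its complex dimension and $g$ is its Riemannian metric. We put $dd^c=2i\partial\bar\partial$ and
$$\mathcal H=\{u\in C^\infty(X);\ \omega_u=\omega+dd^cu>0\}.$$
For $u\in\mathcal H$ we write $g_u$, $d_u$ and $S_u$ for the Riemannian metric, the distance and the scalar curvature of $\omega_u$. The Monge-Ampère density is $f_u=\omega_u^n/\omega^n$. In particular $d_0$ and $S_0$ belong to $\omega$.

By Yau's theorem [Y], every smooth positive density of the right mass determines a unique metric $\omega_u$. Stability theorems say that the potential $u$ depends continuously on the density. Xing [X] proved this in $L^1$ for measures dominated by a fixed measure that vanishes on pluripolar sets. For densities in $L^p$ more is known.

**Theorem A. [KO][DDGHKZ].** *Let $u_j\in\mathcal H$ satisfy $\sup_Xu_j=0$, and let $f_{u_j}$ be bounded in $L^p(X)$ for some $p>1$. Then $u_j$ is bounded in $C^\alpha(X)$ for some $\alpha>0$. If moreover $f_{u_j}\to1$ weakly, then $u_j\to0$ uniformly.*

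The second assertion follows from the first by the convergence theorem of [BT] and the uniqueness theorem of [BL].

The equation is solved in order to produce a metric, so one wants to know whether the metric space $(X,d_u)$ is stable too. Y. Li obtained an estimate in one direction.

**Theorem B. [LI].** *If $u\in\mathcal H$ and $\|u\|_{C^\alpha}\le K$ with $0<\alpha<1$, then $d_u\le C\,d_0^{\alpha/2}$, where $C$ depends only on $X,\omega,\alpha,K$.*

Guo, Phong, Song and Sturm [GPSS] proved diameter bounds and Gromov-Hausdorff precompactness under weaker integral conditions on the density; see also [GGZ]. These results use no curvature bound, and they do not identify the limit spaces. With a lower Ricci bound, non-collapsed polarized limits are homeomorphic to normal projective varieties [DS][LS]. Here we identify the limits when there is no Ricci bound and the limiting volume form is smooth.

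Let $\mathcal L(\omega)$ be the set of pseudometrics $d$ on $X$ with the following two properties.

(i) $d\le d_0$.

(ii) For all $x,y\in X$ and $\varepsilon>0$ there are points $x=x_0,x_1,\dots,x_N=y$ such that $d_0(x_i,x_{i+1})<\varepsilon$ and $\sum_id(x_i,x_{i+1})\le d(x,y)+\varepsilon$.

Property (ii) says that $d$ is a length pseudometric. The set $\mathcal L(\omega)$ contains $d=0$, and it contains the distance of every Riemannian metric $g'\le g$, Hermitian or not. Uniform convergence $d_{u_j}\to d$ implies Gromov-Hausdorff convergence to the metric space $X/\{d=0\}$.

**Theorem 1.** *Let $u_j\in\mathcal H$ be such that $f_{u_j}$ is bounded in $L^p(X)$ for some $p>1$ and $f_{u_j}\to1$ weakly. Then the sequence $d_{u_j}$ is relatively compact in $C(X\times X)$, and its limit points belong to $\mathcal L(\omega)$.*

Our main results say that there is no further restriction, even under much stronger hypotheses. By a *modulus* we mean a continuous, concave, nondecreasing function $\varpi$ on $[0,\infty)$ that vanishes exactly at $0$. It is *Dini* if $\int_0^1\varpi(r)\,dr/r<\infty$. Set
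$$\|f\|_\varpi=\sup_X|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\varpi(d_0(x,y))}.$$

**Theorem 3.** *Let $n\ge2$ and let $\varpi$ be a modulus that is not Dini. For every $d\in\mathcal L(\omega)$ there are $u_j\in\mathcal H$ such that $\|f_{u_j}-1\|_\varpi\to0$ and $d_{u_j}\to d$ uniformly.*

Thus a uniformly small change of the volume form of a Calabi-Yau metric can make its diameter as small as we please. Both hypotheses of Theorem 3 are necessary. For $n=1$ we have $g_u=f_u\,g$. For a Dini modulus the metrics themselves converge uniformly, as we show in Theorem 2. The collapse also occurs for a single weak solution with continuous positive density; see Theorem 4.

Chen and Cheng [CC] showed that an entropy bound and a two-sided bound on the scalar curvature control the metric. A lower bound behaves quite differently.

**Theorem 5.** *Let $n\ge3$. For every $d\in\mathcal L(\omega)$ there are $u_j\in\mathcal H$ such that*
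$$S_{u_j}\ge S_0-1/j\ \text{ on }X,\qquad f_{u_j}\to1\ \text{ in }L^p(X)\text{ for all }p<\infty,$$
*and $d_{u_j}\to d$ uniformly.*

For example, when $n\ge3$, every Riemannian distance on $\mathbb{CP}^n$ is a uniform limit of distances of cohomologous Kähler metrics of positive scalar curvature.

The closest earlier work is Riemannian. Lee, Naber and Neumayer [LNN], and Kazaras and Xu [KX] in real dimension three, showed that a curve can be shortened with little loss of scalar curvature. Lee and Topping [LT] used shortened curves to approximate conformal distances on spheres. We take this strategy from them. Their metrics are built from warped products, whereas ours must come from a single potential. The slow logarithmic cut-off below is a standard device; see [BH].

Two questions remain open. We do not know whether Theorem 5 holds for $n=2$, and we do not describe the limits when the limiting volume form is singular.

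## 2. Limits of Distance Functions

In this section we prove Theorem 1 and the stability theorem for Dini moduli. We then reduce Theorems 3 and 5 to the problem of shortening one closed curve.

**Proof of Theorem 1.** Normalize $\sup_Xu_j=0$. By Theorems A and B the functions $d_{u_j}$ are bounded and equicontinuous, and $u_j\to0$ uniformly. Suppose that $d_{u_j}\to d$ along a subsequence.

Fix $x\in X$ and put $h_j=d_{u_j}(x,\cdot)$, $h=d(x,\cdot)$. For a smooth real vector field $V$ we have, almost everywhere,
$$\pm2Vh_j\le2\,g_{u_j}(V,V)^{1/2}\le1+g_{u_j}(V,V).$$
Since $g_{u_j}\to g$ in the sense of distributions, we get $\pm2Vh\le1+g(V,V)$. Hence $h$ is Lipschitz. Taking local unit vector fields, we find $|dh|_g\le1$ almost everywhere. This proves (i).

To prove (ii), cover $X$ by $M$ open balls whose closures have $d_0$-diameter less than $\varepsilon$. Let $\gamma:[0,1]\to X$ be a minimizing $g_{u_j}$-geodesic from $x$ to $y$, and put $t_0=0$. If $t_i<1$, choose a ball containing $\gamma(t_i)$, and let $t_{i+1}$ be the last time at which $\gamma$ lies in its closure. No ball is chosen twice, so we reach $y$ in at most $M$ steps. The points $x_i=\gamma(t_i)$ satisfy
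$$\sum_id(x_i,x_{i+1})\le d(x,y)+(M+1)\sup|d_{u_j}-d|.$$
For large $j$ this gives (ii). ∎

The next proof is a version of the usual perturbation argument for equations with Dini data; compare [KV].

**Theorem 2.** *Let $\varpi$ be a Dini modulus. If $u_j\in\mathcal H$ and $\|f_{u_j}-1\|_\varpi\to0$, then $\omega_{u_j}\to\omega$ uniformly. In particular $d_{u_j}\to d_0$.*

*Proof.* Suppose not. Then, along a subsequence, $\sup_X|\omega_{u_j}-\omega|>\eta$, where $\eta>0$ may be taken as small as we wish. By Yau's theorem and the implicit function theorem, the metric with density $1+t(f_{u_j}-1)$ depends continuously on $t\in[0,1]$. Choosing $t$ suitably, we may assume that
$$\sup_X|\omega_{u_j}-\omega|=\eta.\tag{1}$$
By Theorem A we still have $\omega_{u_j}\to\omega$ weakly.

Fix a finite atlas. In a chart, the matrix $H$ of $\omega_{u_j}$ is the complex Hessian of a local potential $\psi$. There is $R>0$, independent of $j$, such that every point is the centre of a coordinate ball $B_R$ on which $C^{-1}\le H\le C$ and $H$ oscillates by at most $C\eta$. The constants $C$ in this proof do not depend on $j$, $\eta$ or the centre.

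For $r\le R$ let $A_r$ be the mean of $H$ over $B_r$, and let $o(r)$ be the quadratic mean of $|H-A_r|$ over $B_r$. Consider the constant coefficient operator $L=\operatorname{tr}(A_r^{-1}\partial\bar\partial)$. Taylor's formula gives
$$L\psi=n+\log\det H-\log\det A_r+O(|H-A_r|^2)=c+e\quad\text{in }B_r,$$
where $c$ is a constant and $|e|\le C(\varpi(r)+r+\eta|H-A_r|)$.

Let $\psi_1$ be the Newtonian potential, for $L$, of $e$ extended by zero outside $B_r$. Then $\|D^2\psi_1\|_{L^2}\le C\|e\|_{L^2(B_r)}$. The entries of $H-A_r-\partial\bar\partial\psi_1$ are $L$-harmonic in $B_r$. The interior gradient estimate therefore gives, for $\theta\le1/2$,
$$o(\theta r)\le C\theta\,o(r)+C\theta^{-n}\bigl(\varpi(r)+r+\eta\,o(r)\bigr).$$
Choose first $\theta$ and then $\eta$ small. With $r_k=\theta^kR$ we obtain
$$o(r_{k+1})\le\tfrac12o(r_k)+C\theta^{-n}(\varpi(r_k)+r_k).$$
The Dini condition gives $\sum\varpi(r_k)<\infty$. So $o(r_k)\le a_k$ for a summable sequence $a_k$ independent of $j$ and of the centre $z$. Since $|A_{r_{k+1}}-A_{r_k}|\le\theta^{-n}o(r_k)$, it follows that
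$$|H(z)-A_{r_K}|\le\theta^{-n}\sum_{k\ge K}a_k.$$

For fixed $K$, weak convergence and the bound (1) show that $A_{r_K}$ tends, uniformly in $z$, to the corresponding mean of the matrix of $\omega$. Letting $j\to\infty$ and then $K\to\infty$, we conclude that $\omega_{u_j}\to\omega$ uniformly. This contradicts (1). ∎

For a continuous function $\Lambda\ge0$ on $X$, we call $\int_\gamma\Lambda\,|\gamma'|_g$ the $\Lambda$-length of a piecewise smooth curve $\gamma$. Let $D_\Lambda(x,y)$ be the infimum of the $\Lambda$-lengths of curves from $x$ to $y$.

**Lemma 1.** *Every $d\in\mathcal L(\omega)$ is a uniform limit of distances $D_\Lambda$ with $\Lambda:X\to(0,1]$ smooth.*

*Proof.* We first prove the following claim. Let $\Lambda:X\to[0,1]$ be smooth with $D_\Lambda\ge d-\eta$, let $x,y\in X$, and let $\varepsilon>0$. Then there is a smooth $\Lambda'$ with $0\le\Lambda'\le\Lambda$ such that
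$$D_{\Lambda'}\ge d-3\eta-14\varepsilon,\qquad D_{\Lambda'}(x,y)\le d(x,y)+6\varepsilon.\tag{2}$$

Take a chain $x_0,\dots,x_N$ as in (ii), and put $T_i=\sum_{k<i}d(x_k,x_{k+1})$. The triangle inequality gives $T_i-\varepsilon\le d(x,x_i)\le T_i$. Let $B_i$ be the closed $d_0$-ball of radius $2\varepsilon$ about $x_i$. Let $\chi_i:X\to[0,1]$ be smooth, supported in $B_i$, and equal to $1$ on the concentric ball of radius $\varepsilon$. Define
$$h(z)=\inf_{w\in X}\{d(x,w)+D_\Lambda(w,z)\}.$$
This function is $1$-Lipschitz for $D_\Lambda$. It satisfies $h\le D_\Lambda(x,\cdot)$ and $d(x,\cdot)-\eta\le h\le d(x,\cdot)$. Hence
$$T_i-3\varepsilon-\eta\le h\le T_i+2\varepsilon\quad\text{on }B_i.\tag{3}$$

We construct $\Lambda=\Lambda_0\ge\Lambda_1\ge\dots\ge\Lambda_N$, with $\Lambda_i=\Lambda$ outside $B_0\cup\dots\cup B_{i-1}$, such that
$$\text{(a)}\ \ D_{\Lambda_i}(x,\cdot)\ge h,\qquad\text{(b)}\ \ D_{\Lambda_i}(x,x_i)\le T_i+5\varepsilon.$$
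Both hold for $i=0$. Given $\Lambda_i$, put $\Lambda^*=(1-\chi_i)\Lambda_i$. If $\Lambda^*$ satisfies (a), take $\Lambda_{i+1}=\Lambda^*$. It vanishes on a geodesic from $x_i$ to $x_{i+1}$, so (b) persists.

Otherwise take $\Lambda_{i+1}=\Lambda_i$. In this case there is a curve from $x$ to some point $z$ whose $\Lambda^*$-length is less than $h(z)$. By (a) for $\Lambda_i$, the curve meets $B_i$. Let $z'$ be its last point in $B_0\cup\dots\cup B_i$. Beyond $z'$ we have $\Lambda^*=\Lambda$, so that part has length at least $h(z)-h(z')$. The part up to $z'$ therefore has $\Lambda^*$-length less than $h(z')\le T_i+2\varepsilon$. Until the curve first reaches $B_i$ we have $\Lambda^*=\Lambda_i$, and every point of $B_i$ is within $3\varepsilon$ of $x_{i+1}$. This proves (b) for $i+1$.

Put $\Lambda'=\Lambda_N$. The second inequality in (2) follows from (b). By (a), (b) and (3),
$$T_i-3\varepsilon-\eta\le D_{\Lambda'}(x,\cdot)\le T_i+7\varepsilon\quad\text{on }B_i.$$
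So for $p\in B_i$ and $q\in B_k$,
$$D_{\Lambda'}(p,q)\ge|T_i-T_k|-10\varepsilon-\eta\ge d(p,q)-14\varepsilon-\eta.$$
A curve that misses $\bigcup B_i$ has the same length for $\Lambda'$ as for $\Lambda$. Any other curve can be cut at its first and last points in $\bigcup B_i$, and the two outer pieces have the same length for $\Lambda'$ as for $\Lambda$. This gives the first inequality in (2), and the claim is proved.

Now fix a finite $\delta$-net for $d_0$. Start with $\Lambda=1$ and $\eta=0$, and apply the claim to each pair of points of the net in turn. The upper bounds persist because $\Lambda$ decreases. There are finitely many pairs, so for small $\varepsilon$ we obtain $D_\Lambda\ge d-\delta$ everywhere and $D_\Lambda\le d+\delta$ on the net. Both $D_\Lambda$ and $d$ are at most $d_0$, so $D_\Lambda\le d+5\delta$ everywhere.

Finally, $D_{\Lambda+\sigma(1-\Lambda)}$ decreases to $D_\Lambda$ as $\sigma\searrow0$. The convergence is uniform by Dini's theorem, so we may take $\Lambda$ positive. ∎

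From now on, a *loop* is a smoothly embedded circle in $X$.

**Lemma 2.** *Let $n\ge2$, let $\Lambda:X\to(0,1]$ be smooth, and let $K\ge1$, $\delta>0$. There are a loop $\Gamma$ and $\varepsilon>0$ with the following property. If a Riemannian metric $g'$ satisfies*
$$(1-\varepsilon)\Lambda^2g\le g'\le Kg\ \text{ on }X,\qquad g'=\Lambda^2g\ \text{ on }T\Gamma,\tag{4}$$
*then its distance $d'$ satisfies $|d'-D_\Lambda|\le\delta$.*

*Proof.* Choose a finite $\sigma$-net for $d_0$. Join minimizing geodesics of $\Lambda^2g$ into one closed curve that contains such a geodesic for every pair of points of the net. Round off the corners. Since $\dim_{\mathbb R}X\ge3$, a $C^1$-small perturbation makes the curve embedded. We get a loop $\Gamma$ which, for all $p,q$ in the net, contains an arc of $\Lambda$-length at most $D_\Lambda(p,q)+\sigma$ whose ends are within $\sigma$ of $p$ and $q$. Then (4) gives
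$$\sqrt{1-\varepsilon}\,D_\Lambda\le d'\le D_\Lambda+3\sigma+4\sigma\sqrt K.$$
It remains to take $\sigma$ and $\varepsilon$ small. ∎

## 3. Kähler Metrics with a Prescribed Limit Distance

In this section we construct Kähler metrics satisfying (4). We use the formula
$$g_u(v,v)=g(v,v)+\nabla^2u(v,v)+\nabla^2u(Jv,Jv),\tag{5}$$
where $\nabla$ is the Levi-Civita connection of $g$ and $J$ is the complex structure.

Let $\Gamma$ be a loop, with arclength $t$ and unit tangent $\tau$. Its normal bundle is $\mathbb RJ\tau\oplus E$, where $E$ is the orthogonal complement of $\mathbb C\tau$ and has complex rank $n-1$. We write points near $\Gamma$ as $\exp_{\Gamma(t)}(yJ\tau+w)$ with $w\in E$. An orthonormal frame of $E$ gives coordinates
$$(t,\xi),\qquad\xi=(y,w)\in\mathbb R^m,\qquad m=2n-1.$$
Let $r$ be the distance to $\Gamma$, so that $r=|\xi|$ near $\Gamma$. In these coordinates $g$ is Euclidean up to $O(r)$.

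Suppose that $u$ and $du$ vanish on $\Gamma$, and that $u=\frac a2y^2+\frac b4|w|^2+O(r^3)$. Then by (5), at points of $\Gamma$,
$$g_u=(1+a)\,g|_{\mathbb C\tau}\oplus(1+b)\,g|_E.\tag{6}$$
We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

**Lemma 3.** *Let $n\ge2$ and let $\varpi$ be a modulus that is not Dini. Let $\Gamma$ be a loop, $U$ a neighbourhood of $\Gamma$, $\Lambda:X\to(0,1]$ a smooth function and $\varepsilon>0$. There is $u\in\mathcal H$ supported in $U$ such that $|u|\le\varepsilon$, $\|f_u-1\|_\varpi\le\varepsilon$, and $g_u$ satisfies (4) with $K=2(\min\Lambda)^{-2}$.*

*Proof.* For $0\le s\le1$ define, near $\Gamma$,
$$Q_s=\tfrac12(\Lambda^{2s}-1)\,y^2+\tfrac14(\Lambda^{-2s/(n-1)}-1)\,|w|^2.$$
By (6), at points of $\Gamma$ the form $\omega+dd^cQ_s$ has the eigenvalue $\Lambda^{2s}$ on $\mathbb C\tau$ and the eigenvalue $\Lambda^{-2s/(n-1)}$ on $E$. Its determinant there is $1$. So the smooth function
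$$F(s,x)=\frac{(\omega+dd^cQ_s)^n}{\omega^n}(x)-1$$
satisfies
$$|F|+|\partial_sF|\le Cr,\qquad|\nabla_xF|\le C.\tag{7}$$

For small $0<\rho_1<\rho_2$ put
$$L=\int_{\rho_1}^{\rho_2}\varpi(\rho)\frac{d\rho}\rho,\qquad\sigma(x)=\frac1L\int_{\rho_1}^{\rho_2}\chi\Bigl(\frac{r(x)}\rho\Bigr)\varpi(\rho)\frac{d\rho}\rho,\qquad u(x)=Q_{\sigma(x)}(x).$$
We have $\sigma=1$ near $\Gamma$, $\sigma=0$ for $r\ge\rho_2$, and $Q_0=0$. Hence $u$ is smooth on $X$ and supported in $\{r\le\rho_2\}$.

Since $\varpi$ is not Dini, for each $\rho_2$ we can give $L$ any positive value by the choice of $\rho_1$. For the same reason the monotone function $\varpi(r)/r$ tends to $\infty$ as $r\to0$. Given a small $\delta>0$, we may therefore choose $\rho_2\le\delta$ so that
$$r\le\delta\varpi(r)\le\delta\quad\text{for }r\le\rho_2,$$
and then $\rho_1$ so that $L=1/\delta$. The constants $C$ below do not depend on $\delta,\rho_1,\rho_2$.

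Only the range $r\le\rho\le2r$ contributes to the derivatives of $\sigma$. Hence
$$|\nabla^k\sigma|\le C\delta\,\varpi(r)\,r^{-k},\qquad k=1,2,3.$$
The chain rule gives $\nabla^2u=(\nabla^2Q_s)|_{s=\sigma}+R$, where
$$R=\partial_sQ\,\nabla^2\sigma+\partial_s^2Q\,d\sigma\otimes d\sigma+d\sigma\otimes\nabla\partial_sQ+\nabla\partial_sQ\otimes d\sigma.$$
The $s$-derivatives of $Q$ are $O(r^2)$, their gradients are $O(r)$, and their Hessians are bounded. Thus $|R|+r|\nabla R|\le C\delta\varpi(r)$.

On the support of $u$, therefore, $g_u$ differs by $O(\delta)$ from a form with eigenvalues $\Lambda^{2\sigma}$ and $\Lambda^{-2\sigma/(n-1)}$. For small $\delta$ this shows that $u\in\mathcal H$ and gives the two inequalities in (4). The equality in (4) holds because $u=Q_1$ near $\Gamma$.

It remains to estimate $e=f_u-1$. By (7) and the bounds for $\sigma$ and $R$,
$$|e|\le C\delta\,\varpi(r),\qquad|\nabla e|\le C\delta\,\varpi(r)/r.$$
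Let $x,x'\in X$ and $\ell=d_0(x,x')>0$. If $r(x)\le2\ell$, then by concavity
$$|e(x)-e(x')|\le C\delta\bigl(\varpi(2\ell)+\varpi(3\ell)\bigr)\le5C\delta\,\varpi(\ell).$$
If $r(x)>2\ell$, then $r\ge\ell$ along a minimizing geodesic from $x$ to $x'$. There $\varpi(r)/r\le\varpi(\ell)/\ell$, and so $|e(x)-e(x')|\le C\delta\varpi(\ell)$. Hence $\|e\|_\varpi\le C\delta$. All the requirements hold when $\delta$ is small. ∎

**Proof of Theorem 3.** By Lemma 1 choose $\Lambda$ with $|D_\Lambda-d|\le1/j$. Apply Lemma 2 with $K=2(\min\Lambda)^{-2}$ and $\delta=1/j$. It gives a loop $\Gamma$ and a number $\varepsilon$, which we may take at most $1/j$. The function $u_j$ of Lemma 3 then satisfies $\|f_{u_j}-1\|_\varpi\le1/j$ and $|d_{u_j}-d|\le2/j$. ∎

Repeating the construction on one loop gives a singular solution.

**Theorem 4.** *Let $n\ge2$, let $\varpi$ be a modulus that is not Dini, let $\Gamma$ be a loop and let $0<\varepsilon<1$. There is a continuous $\omega$-plurisubharmonic function $u$ such that*
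$$(\omega+dd^cu)^n=f\,\omega^n,\qquad\|f-1\|_\varpi\le\varepsilon,$$
*and $\omega_u$ is a smooth Kähler form on $X\setminus\Gamma$. The metric completion of $(X\setminus\Gamma,\omega_u)$ is homeomorphic to the space $X/\Gamma$ in which $\Gamma$ is collapsed to a point. This space is not a topological manifold.*

*Proof.* We construct $u_k\in\mathcal H$, starting with $u_0=0$, such that $g_{u_k}\le8^kg$ and $\Gamma$ has $g_{u_k}$-length $2^{-k}\ell$. Here $\ell$ is the $g$-length of $\Gamma$.

Given $u_k$, choose a tube $V_k=\{r<\rho_k\}$ with $\rho_k<\rho_{k-1}/2$ when $k\ge1$. We take $\rho_k$ so small that $8^{k+1}\rho_k^2\le4^{-k}$ and $\partial V_k$ has intrinsic $g_{u_k}$-diameter at most $2^{-k}\ell$. This is possible because $\partial V_k$ is a bundle of small connected spheres over $\Gamma$.

Apply Lemma 3 to the Kähler form $\omega_{u_k}$, with $\Lambda=1/2$ and $U=V_k$. The norms $\|\cdot\|_\varpi$ defined by two Riemannian metrics are equivalent, and they are submultiplicative. So we obtain $u_{k+1}$ with the two required properties, equal to $u_k$ outside $V_k$, and such that
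$$|u_{k+1}-u_k|\le2^{-k},\qquad\|f_{u_{k+1}}-f_{u_k}\|_\varpi\le2^{-k-1}\varepsilon.$$
The $u_k$ converge uniformly to a function $u$, and the $f_{u_k}$ converge to some $f$ with $\|f-1\|_\varpi\le\varepsilon$. By [BT] we have $\omega_u^n=f\omega^n$. Since $u=u_k$ outside $V_k$, the form $\omega_u$ is Kähler on $X\setminus\Gamma$.

A radial segment in $\overline V_k\setminus V_{k+1}$ has $g_u$-length at most $2^{-k}$. Together with the bound for the diameters of the $\partial V_k$, this shows that $V_k\setminus\Gamma$ has diameter $O(2^{-k})$ for $g_u$. The compact set $X\setminus V_k$ has positive distance from $V_{k+1}\setminus\Gamma$. Hence the completion is the one-point compactification of $X\setminus\Gamma$, which is $X/\Gamma$.

A neighbourhood of the added point is the cone over $S^1\times S^{2n-2}$. Its local homology in degree $2$ is nonzero, so $X/\Gamma$ is not a manifold. ∎

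We turn to scalar curvature. Its linearization has leading term $-\Delta^2$. We therefore need a function on $\mathbb R^m$ on which $-\Delta^2$ is positive and whose second derivative in $y$ is negative at the origin. For $m\ge5$ we get one from the fundamental solution of $-\Delta^2$. It is a positive multiple of $-|\xi|^{4-m}$, and it is concave along rays.

**Lemma 4.** *Let $n\ge3$. There is $\kappa\in(0,1/2)$, depending only on $n$, with the following property. Let $\Gamma$ be a loop, $U$ a neighbourhood of $\Gamma$, $\mu:X\to[1-\kappa,1]$ a smooth function and $\varepsilon>0$. Then there is $u\in\mathcal H$ supported in $U$ such that*
$$S_u\ge S_0-\varepsilon\ \text{ and }\ (1-\varepsilon)\mu g\le g_u\le2g\ \text{ on }X,\qquad g_u=\mu g\ \text{ on }T\Gamma.$$

*Proof.* We write $C_n$ for constants that depend only on $n$. Constants $C$ may also depend on $\omega,\Gamma,\mu,\kappa$.

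*The profile.* Here $m\ge5$. Put $P(\xi)=(1+|\xi|^2)^{1/2}$ and $G=-P^{4-m}$. The Euclidean Laplacian of $\mathbb R^m$ satisfies
$$\Delta_\xi P^k=k(k+m-2)P^{k-2}-k(k-2)P^{k-4}.$$
Applying this twice gives
$$-\Delta_\xi^2P=(m-1)(m-3)P^{-3}+6(m-3)P^{-5}+15P^{-7}\ge8P^{-3},$$
$$-\Delta_\xi^2G=(m-4)(m-2)m(m+2)P^{-m-4}>0.$$
We also have
$$G_{yy}(y,0)=(m-4)(1+y^2)^{-m/2}\bigl(1-(m-3)y^2\bigr).$$
Hence the even function $W(y,w)=G(y-1,w)+G(y+1,w)$ has
$$W_{yy}(0)=-c,\qquad c=2^{1-m/2}(m-4)^2>0.$$
Its Hessian at $0$ is diagonal, and it is a positive multiple of the identity in the variables $w$.

Write $\mu(t)$ for the value of $\mu$ at $\Gamma(t)$, and define
$$\beta(t)=\frac1c\Bigl(1+\frac{1-\mu(t)}\kappa\Bigr)\in\Bigl[\frac1c,\frac2c\Bigr],\qquad\Phi(t,\xi)=P(\xi)-1+\beta(t)\bigl(W(\xi)-W(0)\bigr).$$
The function $\Phi$ depends on $w$ only through $|w|$. It vanishes together with its gradient at $\xi=0$. The matrix $D_\xi^2\Phi(t,0)$ is diagonal and positive in the variables $w$, and
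$$\kappa\,\Phi_{yy}(t,0)=\mu(t)-1.\tag{8}$$
Moreover
$$-\Delta_\xi^2\Phi\ge8(1+|\xi|)^{-3},\qquad|D_\xi^k\Phi|\le C_n(1+|\xi|)^{1-k}\quad(0\le k\le4).\tag{9}$$
The $t$-derivatives of $\Phi$ of order at most four satisfy the same upper bounds, with $C$ in place of $C_n$.

*Averaging over scales.* Let $r_0>0$ be small, with $\{r\le r_0\}\subset U$. Let $L$ be large and $0<\rho_0\le r_0$. Let $\nu$ be the probability measure $d\rho/(L\rho)$ on $[e^{-L}\rho_0,\rho_0]$. On $\{r\le r_0\}$ put
$$\varphi(t,\xi)=\kappa\int\rho^2\,\Phi(t,\xi/\rho)\,d\nu(\rho),\qquad I_k=\int\frac{\rho}{(\rho+r)^k}\,d\nu(\rho).$$
These integrals satisfy
$$I_1\le1,\qquad I_{k-1}\le2r_0I_k,\qquad I_2^2\le I_1I_3\le I_3,\tag{10}$$
the last by the Cauchy-Schwarz inequality. From (9) we get
$$-\Delta_\xi^2\varphi\ge8\kappa I_3,\qquad|D_\xi^k\varphi|\le C_n\kappa I_{k-1}\quad(0\le k\le4).\tag{11}$$

In the coordinates $(t,\xi)$, the tensor $\nabla^k\varphi$ is $D_\xi^k\varphi$ plus terms with bounded coefficients that contain fewer than $k$ derivatives in $\xi$. Since $g$ is Euclidean up to $O(r)$, it follows from (10) that
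$$|\nabla^k\varphi-D_\xi^k\varphi|\le Cr_0I_{k-1}\quad(2\le k\le4),\qquad|\Delta_g^2\varphi-\Delta_\xi^2\varphi|\le Cr_0I_3.\tag{12}$$
The constants do not depend on $r_0$, $L$ or $\rho_0$. If $\kappa$ is small in terms of $n$, and then $r_0$ is small, we have $|\nabla^2\varphi|\le1/4$. By (5) this gives $g/2\le g_\varphi\le3g/2$.

*The scalar curvature.* We have
$$S_\varphi=2\operatorname{tr}_{\omega_\varphi}\operatorname{Ric}(\omega)-\operatorname{tr}_{\omega_\varphi}dd^c\log f_\varphi.$$
Here $f_\varphi=\det(1+M)$, where $M$ is the Hermitian endomorphism defined by $dd^c\varphi$, and $\operatorname{tr}M=\Delta_g\varphi$. Differentiating $\log\det(1+M)$ twice with $\nabla$, we find
$$|S_\varphi-S_0+\Delta_g^2\varphi|\le C_n\bigl(|\nabla^2\varphi||\nabla^4\varphi|+|\nabla^3\varphi|^2\bigr)+C|\nabla^2\varphi|.$$
By (10), (11) and (12),
$$S_\varphi-S_0\ge(8\kappa-C_n\kappa^2-Cr_0)\,I_3.$$
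We now fix $\kappa$ so that also $C_n\kappa\le4$. This choice depends only on $n$. For small $r_0$ we then have $S_\varphi\ge S_0$ on $\{r\le r_0\}$, whatever $L$ and $\rho_0$ are.

*The lower bound for the metric.* By (9),
$$\bigl|D_\xi^2\Phi(t,\zeta)-\mathbf 1_{\{|\zeta|<1\}}D_\xi^2\Phi(t,0)\bigr|\le C_n\min(|\zeta|,|\zeta|^{-1}).$$
For $r>0$ we have $\int_0^\infty\min(r/\rho,\rho/r)\,d\rho/\rho=2$. Therefore
$$D_\xi^2\varphi=\kappa\,\nu(\{\rho>r\})\,D_\xi^2\Phi(t,0)+O(1/L).$$
Together with (5), (8) and (12), this gives $g_\varphi\ge(\mu-Cr_0-C/L)\,g$. We fix $r_0$ small and $L$ large, so that $g_\varphi\ge(1-\varepsilon)\mu g$. By (6) and (8), $g_\varphi=\mu g$ on $T\Gamma$.

*The cut-off.* Put $u=\chi(r/r_0)\varphi$, extended by zero. On $\{r<r_0/2\}$ we have $u=\varphi$, and all the assertions hold there. On $\{r_0/2\le r\le r_0\}$ the derivatives of $\varphi$ of order at most four are bounded by $C(r_0)\rho_0$. So $g_u\to g$ and $S_u\to S_0$ uniformly on this set as $\rho_0\to0$. Since $\mu\le1$, a small $\rho_0$ completes the construction. ∎

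**Proof of Theorem 5.** By Lemma 1 choose $\Lambda$ with $|D_\Lambda-d|\le1/j$. Choose an integer $k$ such that $\mu=\Lambda^{2/k}\ge1-\kappa$. Apply Lemma 2 with $K=2^k$ and $\delta=1/j$ to get $\Gamma$ and $\varepsilon\le1/j$. Let $U$ be a neighbourhood of $\Gamma$.

We apply Lemma 4 $k$ times, each time to the Kähler form last obtained, with the same $\Gamma,U,\mu$ and with error $\varepsilon/k$. This is allowed because $\kappa$ depends only on $n$. We obtain $u_j\in\mathcal H$, supported in $U$, such that $S_{u_j}\ge S_0-1/j$ and $g_{u_j}$ satisfies (4). Hence $|d_{u_j}-d|\le2/j$.

Finally $0<f_{u_j}\le2^{kn}$ on $X$ and $f_{u_j}=1$ outside $U$. Since $k$ was fixed before $U$, we can take the volume of $U$ so small that $\|f_{u_j}-1\|_{L^j}\le1/j$. Then $f_{u_j}\to1$ in every $L^p$ with $p<\infty$. ∎

*Remark.* For $n=2$ we have $m=3$. The fundamental solution of $-\Delta^2$ is then $|\xi|/8\pi$, which is convex. This is why the proof does not cover surfaces.

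**Corollary 1.** *Let $n\ge3$, and suppose that $X$ has a Kähler metric of positive scalar curvature. Then the distance of every Riemannian metric on $X$ is a uniform limit of distances of cohomologous Kähler metrics of positive scalar curvature.*

*Proof.* Multiply the given Kähler metric by a constant so that it dominates the Riemannian one. Its scalar curvature is still positive, and Theorem 5 applies. ∎

**Corollary 2.** *Let $n\ge3$ and $c_1(X)=0$ in $H^2(X,\mathbb R)$. Every Kähler class on $X$ contains metrics $\omega_j$ with scalar curvature at least $-1/j$ and diameter tending to zero. Their volume forms converge to the Ricci-flat volume form in every $L^p$, $p<\infty$.*

*Proof.* Apply Theorem 5 to the Ricci-flat metric in the class, with $d=0$. ∎
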